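\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\up}{\operatorname{\mathsf{up}}}
\newcommand{\down}{\operatorname{\mathsf{down}}}
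\newcommand{\pair}[1]{\langle #1 \rangle}

\begin{document}

\title[Product monomial crystals in all types]{A Demazure Character Formula for Product Monomial Crystals of Every Symmetrisable Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashiwara attached a monomial crystal to any symmetrisable Kac--Moody algebra and any integers $c_{ij}$ with $c_{ij}+c_{ji}=1$. We prove that all products of its fundamental subcrystals are subcrystals if and only if $c$ has positive sum along every closed walk in the Dynkin diagram. This condition is automatic in finite type and can be arranged in every type. Whenever it holds, we show that the truncations of a product are Demazure crystals and compute their characters, removing the simply-laced and bipartite hypotheses from a theorem of Gibson. The proof is combinatorial. We also describe each product by linear inequalities, and deduce the Nakashima--Zelevinsky positivity condition for all adapted sequences, together with a conjecture of Kanakubo.
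\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\fg$ be a symmetrisable Kac--Moody algebra. By work of Nakajima \cite{Nak03} and Kashiwara \cite{Kas03}, the crystals of its integrable highest-weight modules can be realised as sets of Laurent monomials. Given a multiset $\bR$ of parameters, one may multiply the corresponding fundamental crystals together, monomial by monomial, to obtain a set $\cM(\bR)$. This paper determines for which realisations these sets are crystals, and computes their characters for all such realisations.

Our starting point is the simply-laced theory. In types $ADE$, Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite{KTWWY} proved that $\cM(\bR)$ is a crystal by means of graded quiver varieties, noting that they had no combinatorial proof. Building on this, Gibson \cite{Gib} introduced truncations $\cM(\bR,J)$, proved that they are Demazure crystals, and found their characters. He observed that his formula persists in simply-laced bipartite Kac--Moody types; as we recall it, his thesis \cite{GibT} treats symmetric bipartite types. The formula has recently been used, in types $ADE$, to relate shifted Yangians to Bott--Samelson varieties \cite{KLLPW}. Outside symmetric types, the closest result we know is due to Alshuqayr and Nakashima \cite{AN}. Using explicit monomials in type $C_n$, they show that products of fundamental crystals are crystals, and decompose a product of two factors.

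For general $\fg$ the monomial crystal depends on integers $c_{ij}$ with $c_{ij}+c_{ji}=1$. Call $c$ \emph{acyclic} if its sum along every closed walk in the Dynkin diagram is positive. Every diagram admits an acyclic $c$, and when the diagram is a forest every $c$ is acyclic. Our first main result is that \emph{$\cM(\bR)$ is a subcrystal for every $\bR$ if and only if $c$ is acyclic} (Theorems \ref{thm:subcrystal} and \ref{thm:converse}), and that in this case every truncation is a Demazure crystal, with character
\[
 \ch\cM(\bR,J)=e^{\bR[x_N]\varpi_{i_N}}\pi_{i_N}\bigl(\cdots e^{\bR[x_2]\varpi_{i_2}}\pi_{i_2}\bigl(e^{\bR[x_1]\varpi_{i_1}}\bigr)\cdots\bigr)
\]
for an explicit list of points $x_t=(i_t,k_t)$ (Theorem \ref{thm:main}). This determines the decomposition of $\cM(\bR)$ (Corollary \ref{cor:decomposition}). In particular the formula holds in types $B_n$, $C_n$, $F_4$, $G_2$, and in every affine type.

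The new ingredient replaces the quiver varieties. A crystal operator acts at one particular positive or negative exponent of a monomial. We allow \emph{moves} at all of them, in the spirit of the Frenkel--Mukhin algorithm \cite{FM} and the operators $S_k$ of Nakashima and Zelevinsky \cite{NZ}. Closure under all moves, unlike closure under crystal operators, plainly passes to products. The point is to prove that a fundamental crystal has this stronger property, which we do by a reduction to rank two (Theorem \ref{thm:stable}). Once this is known, the truncations can be handled by Gibson's method.

Our second main result describes $\cM(\bR)$ by linear inequalities indexed by the fundamental crystals of the Langlands dual algebra (Theorem \ref{thm:inequalities}). In types $ADE$ a description of this kind is given in \cite[Section 6]{KTWWY}. The general statement has three consequences for the polyhedral realisation attached to an adapted sequence (Theorem \ref{thm:NZ}). The positivity condition of \cite{NZ} always holds, which was shown for classical types in \cite{KN}. The description of the cone conjectured by Kanakubo \cite{Kan}, and proved there in classical, classical affine and rank two types, is correct in general. Finally the realisations of the $\cB(\lambda)$ are additive under Minkowski sum, a property which Fujita \cite{Fuj} obtained when the relevant polytopes are parapolytopes.

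\section{Background}

\subsection{Notation}
Fix a symmetrisable generalised Cartan matrix $(a_{ij})_{i,j\in I}$, with $I$ finite. We write $P$ for the weight lattice, $P^+$ for the dominant weights and $W$ for the Weyl group. The simple roots $\alpha_i$ are linearly independent, and $a_{ij}=\pair{\alpha_i^\vee,\alpha_j}$. Choose fundamental weights $\varpi_i\in P$ and put $\rho=\sum_i\varpi_i$. The \emph{Dynkin diagram} is the simple graph on $I$ in which $i\sim j$ when $a_{ij}<0$. Closed walks are understood to have positive length.

\subsection{Crystals and Demazure crystals}
Let $\cB(\lambda)$ be the crystal of the irreducible module of highest weight $\lambda\in P^+$, and $b_\lambda$ its highest-weight element. A \emph{$\fg$-crystal} is a disjoint union of such crystals. An element is \emph{primitive} if every $e_i$ kills it, and a \emph{subcrystal} is a subset closed under all $e_i$ and $f_i$. We use Kashiwara's tensor product, so that
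\begin{equation}\label{eq:tensor}
 e_i(b_\mu\otimes b)=
 \begin{cases} b_\mu\otimes e_ib&\text{if }\varepsilon_i(b)>\pair{\alpha_i^\vee,\mu},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For a finite subset $X$ of a crystal and for $\chi\in\bbZ[P]$, set
\[
 \ch X=\sum_{b\in X}e^{\wt b},\qquad
 \fD_iX=\bigcup_{n\ge0}f_i^nX\setminus\{0\},\qquad
 \pi_i\chi=\frac{\chi-e^{-\alpha_i}s_i\chi}{1-e^{-\alpha_i}}.
\]
If $b$ is the top of an $i$-string $T$ in a $\fg$-crystal, then $\pi_ie^{\wt b}=\ch T=\pi_i\ch T$.

For a reduced expression $w=s_{i_1}\cdots s_{i_r}$ let $\cB_w(\lambda)=\fD_{i_1}\cdots\fD_{i_r}\{b_\lambda\}$ and $\pi_w=\pi_{i_1}\cdots\pi_{i_r}$. Both depend only on $w$. We call a subset of a $\fg$-crystal a \emph{Demazure crystal} if it meets each component $\cB(\lambda)$ either in the empty set or in some $\cB_w(\lambda)$. We use two known results.

\begin{Theorem}\label{thm:known}
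Let $\lambda,\mu\in P^+$ and $w\in W$.
\begin{enumerate}
\item \cite{Kas93} We have $\ch\cB_w(\lambda)=\pi_we^\lambda$, and $\fD_i\cB_w(\lambda)$ is either $\cB_w(\lambda)$ or $\cB_{s_iw}(\lambda)$.
\item \cite{Jos,LLM} The subset $\{b_\mu\}\otimes\cB_w(\lambda)$ of $\cB(\mu)\otimes\cB(\lambda)$ is a Demazure crystal.
\end{enumerate}
\end{Theorem}

\subsection{Multisets}
Put $L=I\times\bbZ$. The point $x=(i,k)$ has \emph{column} $i$ and \emph{height} $k$, and we write $x^\pm=(i,k\pm1)$. If $x,u$ have columns $i,j$, we abbreviate $a_{ij}$ to $a_{xu}$. A \emph{multiset} $\bR$ is a finitely supported function $x\mapsto\bR[x]$ from $L$ to $\bbZ_{\ge0}$. In lists such as $\{x^2,u\}$, exponents record multiplicities.

\section{Definition of the product monomial crystal}

\subsection{The monomial crystal}
Fix integers $c_{ij}$, for $i\sim j$, with $c_{ij}+c_{ji}=1$. Make $L$ into a quiver by drawing an arrow $(i,k)\to(j,k-c_{ij})$ whenever $i\sim j$. Each point has exactly one arrow to each adjacent column, and
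\begin{equation}\label{eq:mesh}
 x\to u\quad\Longleftrightarrow\quad u^+\to x.
\end{equation}

A \emph{monomial} $p$ consists of a weight $\wt p\in P$ and integer \emph{exponents} $p[x]$, $x\in L$, almost all zero, such that $\sum_kp[i,k]=\pair{\alpha_i^\vee,\wt p}$ for all $i$. Monomials are multiplied by adding weights and exponents, and form a group $\cM_c$. For $u$ in column $i$, let $y_u$ be the monomial of weight $\varpi_i$ whose only nonzero exponent is $y_u[u]=1$. Let $z_u$ be the monomial of weight $\alpha_i$ with
\[
 z_u[x]=\begin{cases}1&\text{if }x=u\text{ or }x=u^+,\\ a_{xu}&\text{if }x\to u,\\ 0&\text{otherwise.}\end{cases}
\]
Write $y_\bR=\prod_xy_x^{\bR[x]}$ and $z_\bS=\prod_xz_x^{\bS[x]}$. The exponents of $p=y_\bR z_\bS^{-1}$ are
\begin{equation}\label{eq:exponent}
 p[x]=\bR[x]-\bS[x]-\bS[x^-]+\sum_{x\to u}|a_{xu}|\,\bS[u].
\end{equation}

Define
\[
 \varphi_i^k(p)=\sum_{l\ge k}p[i,l],\qquad \varepsilon_i^k(p)=-\sum_{l\le k}p[i,l],
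\]
and let $\varphi_i(p)$ and $\varepsilon_i(p)$ be their maxima over $k$. Note that
\begin{equation}\label{eq:phieps}
 \varphi_i^{k+1}(p)=\varepsilon_i^k(p)+\pair{\alpha_i^\vee,\wt p}.
\end{equation}
If $\varphi_i(p)>0$, set $f_ip=pz_{i,k-1}^{-1}$ for the largest $k$ maximising $\varphi_i^k(p)$. If $\varepsilon_i(p)>0$, set $e_ip=pz_{i,k}$ for the smallest $k$ maximising $\varepsilon_i^k(p)$. In the remaining cases the operators give $0$.

\begin{Theorem}[{\cite[Section 4]{Kas03}}]\label{thm:kashiwara}
These rules make $\cM_c$ a seminormal crystal, and the connected component of any primitive monomial $p$ is isomorphic to $\cB(\wt p)$.
\end{Theorem}

Compared with \cite{Kas03} we have negated the heights and transposed $c$, and we record the weight as part of the monomial, as in \cite{HN,Gib}. Shifting each column $i$ by an integer $n_i$ identifies $c$ with $(c_{ij}+n_i-n_j)$, compatibly with products and crystal operators.

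\subsection{The product monomial crystal}

\begin{Definition}
Let $\cM(x)\subseteq\cM_c$ be the connected component of $y_x$. For a multiset $\bR$, let
\[
 \cM(\bR)=\prod_{x\in L}\cM(x)^{\bR[x]}
\]
be the set of all products having $\bR[x]$ factors from $\cM(x)$ for each $x$.
\end{Definition}

This follows \cite{KTWWY}. In \cite{Gib} the power $\cM(x)^n$ is replaced by the component of $y_x^n$. Our results hold with either definition.

\begin{Definition}
For a closed walk $\gamma=(i_0,i_1,\dots,i_m=i_0)$ in the Dynkin diagram, put $c(\gamma)=\sum_tc_{i_{t-1}i_t}$. We call $c$ \emph{acyclic} if $c(\gamma)>0$ for every such $\gamma$.
\end{Definition}

\begin{Example}\label{ex:acyclic}
\begin{enumerate}
\item On a forest, $c(\gamma)$ is half the length of $\gamma$, so every $c$ is acyclic.
\item On any diagram, order $I$ totally and put $c_{ij}=0$ for $i<j$ and $c_{ij}=1$ for $i>j$. This choice is acyclic.
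\item On a bipartite diagram with parity function $\epsilon\colon I\to\{0,1\}$, the choice $c_{ij}=\epsilon(j)$ is acyclic. The relabelling $(i,k)\mapsto(i,2k+\epsilon(i))$ recovers the monomial crystal used in \cite{KTWWY,Gib}.
\end{enumerate}
\end{Example}

\begin{Remark}
A product of arbitrary subcrystals need not be a subcrystal. For $\mathfrak{sl}_2$, the component of $y_0y_4$ is $\{y_0y_4,\ y_{-1}^{-1}y_4,\ y_{-1}^{-1}y_3^{-1}\}$. Its product with $\{y_2,y_1^{-1}\}$ contains $p=y_0y_1^{-1}y_4$ but not $fp=y_0y_1^{-1}y_3^{-1}$.
\end{Remark}

\section{Analysis of the product monomial crystal}

In this section we identify $\cM(\bR)$, for acyclic $c$, with the set of monomials reachable from $y_\bR$ by certain moves. The choice of $c$ is arbitrary until Section \ref{sec:order}.

\subsection{Legal moves}

\begin{Definition}
\emph{Lowering at $x$} is the move $p\mapsto pz_x^{-1}$; it is \emph{legal} if $p[x^+]>0$. \emph{Raising at $x$} is the move $p\mapsto pz_x$; it is \emph{legal} if $p[x]<0$. A set of monomials is \emph{stable} if it is closed under all legal moves. Let $\cN(\bR)$ be the set of monomials obtainable from $y_\bR$ by a sequence of legal lowerings.
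\end{Definition}

The number of lowerings needed to reach $p\in\cN(\bR)$ is determined by $\wt p$, and we call it the \emph{depth} of $p$. Note that the inverse of a legal move need not be legal.

\begin{Lemma}\label{lem:stable}
A stable set is a subcrystal, and a product of stable sets is stable.
\end{Lemma}
\begin{proof}
The height $k$ in the definition of $f_ip$ satisfies $p[i,k]>0$, and the one in the definition of $e_ip$ satisfies $p[i,k]<0$. So crystal operators act by legal moves. If an exponent of $pq$ is positive (or negative), the same is true of $p$ or of $q$. So a legal move on $pq$ can be performed legally on one of the factors.
\end{proof}

\begin{Lemma}\label{lem:sweep}
Let $u_1,\dots,u_m$ be points, not necessarily distinct, with no arrow $u_t\to u_s$ for $s<t$. If $p[u_s^+]\ge0$ for all $s$, then $p$ is obtained from $pz_{u_1}\cdots z_{u_m}$ by legal lowerings.
\end{Lemma}
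\begin{proof}
Lower at $u_1,\dots,u_m$ in turn. Before step $s$ the monomial is $pz_{u_s}\cdots z_{u_m}$. By \eqref{eq:mesh}, $z_{u_t}[u_s^+]$ is negative only when $u_t\to u_s$. Hence the exponent at $u_s^+$ is at least $p[u_s^+]+1>0$.
\end{proof}

\subsection{Stability}
The following comparison lemma is the only calculation in rank two that we need.

\begin{Lemma}\label{lem:ranktwo}
Let $a,b$ be positive integers, and put $m_n=a$ for even $n$ and $m_n=b$ for odd $n$. Define
\[
 w_{-2}=0,\qquad w_{-1}=1,\qquad w_n=m_nw_{n-1}-w_{n-2}\quad(n\ge0).
\]
Suppose that $v_{-1}=0$, that $v_0,\dots,v_N>0$, and that $v_n\le m_nv_{n-1}-v_{n-2}$ for $1\le n\le N$. Then $w_0,\dots,w_N\ge0$.
\end{Lemma}
\begin{proof}
Put $\theta=\sqrt{ab}$, and let $U_{-1}=0$, $U_0=1$, $U_n=\theta U_{n-1}-U_{n-2}$. Then $w_n=\sqrt{m_n/b}\;U_{n+1}$, and the numbers $\tilde v_n=v_n/\sqrt{m_n}$ satisfy $\tilde v_n\le\theta\tilde v_{n-1}-\tilde v_{n-2}$. By induction on $n=1,\dots,N$,
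\[
 0<\frac{\tilde v_n}{\tilde v_{n-1}}\le\theta-\frac{\tilde v_{n-2}}{\tilde v_{n-1}}\le\theta-\frac{U_{n-2}}{U_{n-1}}=\frac{U_n}{U_{n-1}}.
\]
Thus $U_0,\dots,U_N>0$, and it remains to see that $U_{N+1}\ge0$. If $ab\ge4$, the sequence $U_n$ is increasing. Otherwise $\theta=2\cos(\pi/h)$ with $h\in\{3,4,6\}$, and $U_n=\sin((n+1)\pi/h)/\sin(\pi/h)$. The first non-positive term after $U_0$ is then $U_{h-1}=0$.
\end{proof}

\begin{Theorem}\label{thm:stable}
For every $c$ and every multiset $\bR$, the set $\cN(\bR)$ is stable.
\end{Theorem}
\begin{proof}
Write $\cN=\cN(\bR)$. We must show that if $p\in\cN$ and $p[x]<0$, then $pz_x\in\cN$. This is vacuous for $p=y_\bR$. Fix $p\ne y_\bR$, and assume the statement for all elements of smaller depth. Call a point $u$ \emph{last} if $pz_u\in\cN$ and $p[u^+]\ge0$. The final step of a sequence of legal lowerings leading to $p$ supplies a last point.

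\emph{Step 1: if $u$ is last, $p[x]<0$, and there is no arrow $x\to u$, then $pz_x\in\cN$.}
We may assume $x\ne u$, and we have $x\ne u^+$ because $p[u^+]\ge0$. Therefore $(pz_u)[x]=p[x]<0$, and $pz_uz_x\in\cN$ by induction. By \eqref{eq:mesh} there is no arrow $u^+\to x$, so $(pz_uz_x)[u^+]\ge p[u^+]+1>0$. Lowering at $u$ gives $pz_x\in\cN$.

\smallskip
It remains to treat the case where $u$ is last, $p[x]<0$ and $x\to u$. Define $x_{-1}=u$, $x_0=x$ and $x_{n+2}=x_n^+$. These points lie alternately in two adjacent columns, and the only arrows between them are
\[
 \cdots\to x_2\to x_1\to x_0\to x_{-1}.
\]
Put $p_n=p[x_n]$ and $z_n=z_{x_n}$, and let $m_n=|a_{xu}|$ for even $n$ and $m_n=|a_{ux}|$ for odd $n$. Then $z_n$ has exponents $1,-m_{n+1},1$ at $x_n,x_{n+1},x_{n+2}$, and exponent zero at every other $x_l$.

\emph{Step 2: we may assume that $p_n\ge0$ for all $n\ge1$.}
Otherwise, take the largest $n\ge1$ with $p_n<0$. There is no arrow $x_n\to u$, so $pz_n\in\cN$ by Step 1. As $p_{n+2}\ge0$, the point $x_n$ is last. There is no arrow $x\to x_n$, so a second application of Step 1 gives $pz_x\in\cN$.

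\emph{Step 3: raising.}
Let $w_n$ be as in Lemma \ref{lem:ranktwo}, and define integers
\[
 v_{-1}=0,\qquad v_0=1,\qquad v_n=m_nv_{n-1}-v_{n-2}-p_n\quad(n\ge1).
\]
Let $N\ge0$ be such that $v_0,\dots,v_N>0$. By Step 2 the lemma applies, so $w_0,\dots,w_N\ge0$. We claim that
\[
 d_n:=p\prod_{l=-1}^{n}z_l^{\,v_l+w_l}\in\cN\qquad\text{for }-1\le n\le N.
\]
Indeed $d_{-1}=pz_u$ lies in $\cN$ and has smaller depth than $p$. Moreover
\[
 d_{-1}[x_0]=p_0-m_0\le-1-m_0=-(v_0+w_0),
\]
while for $1\le n\le N$,
\[
 d_{n-1}[x_n]=p_n-m_n(v_{n-1}+w_{n-1})+(v_{n-2}+w_{n-2})=-(v_n+w_n).
\]
So $d_n$ is obtained from $d_{n-1}$ by $v_n+w_n>0$ legal raisings at $x_n$. Each is applied to a monomial of smaller depth than $p$, and the claim follows from the induction hypothesis.

The depths of the $d_n$ strictly decrease, so the $v_n$ with $n\geq 0$ cannot all be positive. From now on fix $N$ with $v_0,\dots,v_N>0$ and $v_{N+1}\le0$.

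\emph{Step 4: lowering.}
Put $r=p\prod_{n=0}^Nz_n^{v_n}$. By the definition of the $v_n$,
\[
 r[x_n]=0\ \ (1\le n\le N),\qquad r[x_{N+1}]=-v_{N+1},\qquad r[x_{N+2}]=p_{N+2}+v_N.
\]
Thus $r[x_n^+]\ge0$ for $-1\le n\le N$. We have $d_N=r\prod_{n=-1}^Nz_n^{w_n}$ with all $w_n\ge0$. Lemma \ref{lem:sweep}, with the points listed in order of decreasing $n$, shows that $r\in\cN$.

Finally $r=(pz_0)\prod_{n=1}^Nz_n^{v_n}$, and $(pz_0)[x_n^+]=p_{n+2}\ge0$ for $n\ge1$. Applying Lemma \ref{lem:sweep} once more gives $pz_x=pz_0\in\cN$.
\end{proof}

\begin{Corollary}\label{cor:N}
For every $c$, the set $\cN(\bR)$ is a subcrystal of $\cM_c$ and a $\fg$-crystal, and $\cN(\bR+\bQ)=\cN(\bR)\cdot\cN(\bQ)$.
\end{Corollary}
\begin{proof}
It is a subcrystal by Lemma \ref{lem:stable}. The $e_i$ reduce depth, so every component has a primitive element and Theorem \ref{thm:kashiwara} applies.

The set $X=\cN(\bR)\cdot\cN(\bQ)$ is stable and contains $y_{\bR+\bQ}$, hence contains $\cN(\bR+\bQ)$. Conversely let $p\in X$ with $p\ne y_{\bR+\bQ}$. Undoing a lowering in one factor gives a point $x$ with $pz_x\in X$. If $p[x^+]<0$, then $pz_{x^+}\in X$ by stability, and we replace $x$ by $x^+$. After finitely many replacements, $pz_x\in X$ and $p[x^+]\ge0$. By induction on the sum of the depths of the factors, $pz_x\in\cN(\bR+\bQ)$, and the lowering from $pz_x$ to $p$ is legal.
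\end{proof}

\subsection{A partial order, and supports of monomials}\label{sec:order}
Assume now that $c$ is acyclic. Let $\le$ be generated by the relations $x<x^+$, and $u<x$ for $x\to u$. A nontrivial chain from a point to itself would produce a closed walk with $c(\gamma)\le0$, so $\le$ is a partial order. Let $\up(\bR)$ and $\down(\bR)$ be the upward and downward closures of $\Supp\bR$. Deleting closed subwalks shows that the sums of $c$ along all walks are bounded below. Hence the heights in $\down(\bR)$ are bounded above, and those in $\up(\bR)$ are bounded below.

Formula \eqref{eq:exponent} involves only points $\le x$. Considering a minimal point in a relation, we see that the $z_x$ are multiplicatively independent. For given $\bR$, a monomial $p=y_\bR z_\bS^{-1}$ therefore determines $\bS$, which we call its \emph{label}. The next lemma adapts the support arguments of \cite{KTWWY,Gib}.

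\begin{Lemma}\label{lem:support}
Let $p\in\cN(\bR)$ have label $\bS$.
\begin{enumerate}
\item Every $u\in\Supp\bS$ satisfies $u^+\in\down(\bR)$.
\item If $p$ is primitive, then $\Supp\bS\subseteq\up(\bR)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If lowering $p$ at $u$ is legal, then by \eqref{eq:exponent} either $u^+\in\Supp\bR$, or $u^+\to v$ for some $v\in\Supp\bS$. In the latter case $u^+<v^+$ by \eqref{eq:mesh}. So (1) follows by induction on depth.

For (2), suppose that $(i,k)$ is minimal in $\Supp\bS\setminus\up(\bR)$. Then $\bR$ vanishes at all points $\le(i,k)$, and $\bS$ vanishes at all points $<(i,k)$. Hence $\varepsilon_i^k(p)=\bS[i,k]>0$, and $p$ is not primitive.
\end{proof}

\begin{Theorem}\label{thm:subcrystal}
Let $c$ be acyclic. Then $\cM(\bR)=\cN(\bR)$ for every multiset $\bR$. In particular $\cM(\bR)$ is stable, is a subcrystal of $\cM_c$, and is a $\fg$-crystal. Moreover $\cM(x)^n$ is the connected component of $y_x^n$.
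\end{Theorem}
\begin{proof}
By Lemma \ref{lem:support}, a point $u$ in the label of a primitive element of $\cN(\{x^n\})$ would satisfy $x\le u<u^+\le x$. So $y_x^n$ is the only primitive element, and $\cN(\{x^n\})$ is its connected component. In particular $\cN(\{x\})=\cM(x)$. Now apply Corollary \ref{cor:N}.
\end{proof}

\section{Truncations and the character formula}

Throughout this section $c$ is acyclic. The definition and the two lemmas below follow \cite{Gib}, with Theorem \ref{thm:subcrystal} taking the place of the geometric input. We include the proofs, since the setting is more general.

\subsection{Truncations}

\begin{Definition}
Let $J\subseteq L$ be an upward-closed set containing $\Supp\bR$, whose heights are bounded below. The \emph{truncation} $\cM(\bR,J)$ consists of the elements of $\cM(\bR)$ whose label is supported in $J$.
\end{Definition}

One may always take $J=\up(\bR)$. A truncation is closed under the $e_i$, and contains every primitive element of $\cM(\bR)$ by Lemma \ref{lem:support}. By \eqref{eq:exponent}, its elements have exponent zero outside $J$. Since labels add under multiplication,
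\begin{equation}\label{eq:truncproduct}
 \cM(\bR+\bQ,J)=\cM(\bR,J)\cdot\cM(\bQ,J)
\end{equation}
whenever $J$ contains both supports.

\begin{Lemma}\label{lem:extend}
Let $\cM(\bR,J)$ be a finite truncation, and let $x=(i,k)\notin J$ be such that $J'=J\cup\{x\}$ is upward-closed. Then
\[
 \cM(\bR,J')=\fD_i\cM(\bR,J),\qquad \ch\cM(\bR,J')=\pi_i\ch\cM(\bR,J).
\]
\end{Lemma}
\begin{proof}
The point $x$ is minimal in $J'$, and $\bR[x]=0$. So if $p\in\cM(\bR,J')$ has label $\bS$, then $p[x]=-\bS[x]$ and $p[i,l]=0$ for $l<k$. Thus $f_i$ can only lower $p$ at heights $\ge k$, and $\cM(\bR,J')$ is a union of $i$-strings. If $p$ is the top of its string, then $\bS[x]=\varepsilon_i^k(p)\le0$, so $p\in\cM(\bR,J)$. This proves the first equality.

Suppose that $p\in\cM(\bR,J)$ and that $f_ip$ is nonzero and outside $\cM(\bR,J)$. Then $f_i$ lowers $p$ at $x$, so $\varphi_i(p)=\varphi_i^{k+1}(p)=\pair{\alpha_i^\vee,\wt p}$, and $\varepsilon_i(p)=0$. Hence each $i$-string of $\cM(\bR,J')$ either lies in $\cM(\bR,J)$ or meets it only in its top. In both cases $\pi_i$ sends the character of the intersection to the character of the string.
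\end{proof}

\begin{Lemma}\label{lem:boundary}
Let $\cM(\bR,J)$ be a truncation, let $x=(i,k)\in J$ with $x^-\notin J$, and let $n\ge0$. Then $\cM(\bR+\{x^n\},J)=y_x^n\cdot\cM(\bR,J)$. If $\cM(\bR,J)$ is a Demazure crystal, so is $\cM(\bR+\{x^n\},J)$.
\end{Lemma}
\begin{proof}
The only legal lowering of $y_x$ is at $x^-$, so $\cM(\{x\},J)=\{y_x\}$. The first claim follows from \eqref{eq:truncproduct}.

Consider the weight-preserving bijection $\Phi(y_x^np)=b_{n\varpi_i}\otimes p$ onto $\{b_{n\varpi_i}\}\otimes\cM(\bR,J)$. By \eqref{eq:tensor} it commutes with $e_j$ for $j\ne i$. We have $\varepsilon_i^l(y_x^np)=\varepsilon_i^l(p)-n$ for $l\ge k$, and $\varepsilon_i^l(y_x^np)=\varepsilon_i^l(p)=0$ for $l<k$. So $e_i(y_x^np)$ is $y_x^ne_ip$ if $\varepsilon_i(p)>n$, and is zero otherwise. Thus $\Phi$ commutes with $e_i$ too.

Any $b$ in the domain can be written as $f_{j_1}\cdots f_{j_r}b_0$ with $b_0$ primitive. Applying the corresponding $e_j$ shows that $\Phi(b)=f_{j_1}\cdots f_{j_r}\Phi(b_0)$. So on each component, $\Phi$ is the restriction of the isomorphism from the component of $b_0$ to that of $\Phi(b_0)$. The second claim now follows from Theorem \ref{thm:known}(2).
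\end{proof}

\subsection{The character formula}

\begin{Theorem}\label{thm:main}
Let $\fg$ be any symmetrisable Kac--Moody algebra and let $c$ be acyclic. Every truncation $\cM(\bR,J)$ is a finite Demazure crystal. List the finite set $J\cap\down(\bR)$ as $x_1,\dots,x_N$ so that $x_s>x_t$ implies $s<t$, and let $i_t$ be the column of $x_t$. Then $\ch\cM(\bR,J)=\chi_N$, where
\[
 \chi_0=1,\qquad \chi_t=e^{\bR[x_t]\varpi_{i_t}}\,\pi_{i_t}(\chi_{t-1}).
\]
\end{Theorem}
\begin{proof}
The sets $J_t=J\setminus\{x_{t+1},\dots,x_N\}$ are upward-closed, and $x_t$ is minimal in $J_t$. Let $\bR_t$ be the restriction of $\bR$ to $J_t$. Then $\cM(\bR_0,J_0)=\{1\}$, and inductively Lemmas \ref{lem:extend} and \ref{lem:boundary} give
\[
 \cM(\bR_t,J_t)=y_{x_t}^{\bR[x_t]}\cdot\fD_{i_t}\cM(\bR_{t-1},J_{t-1}).
\]
By the same lemmas and Theorem \ref{thm:known}(1), this is a finite Demazure crystal with character $\chi_t$.
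\end{proof}

\begin{Corollary}\label{cor:decomposition}
The crystal $\cM(\bR)$ has finitely many components. Writing $\chi_N=\sum_\mu n_\mu e^\mu$, the multiplicity of $\cB(\lambda)$ in $\cM(\bR)$ is
\[
 \sum_{w\in W}(-1)^{\ell(w)}\,n_{w(\lambda+\rho)-\rho}.
\]
If $W$ is finite, with longest element $w_\circ$, then $\ch\cM(\bR)=\pi_{w_\circ}\chi_N$.
\end{Corollary}
\begin{proof}
The truncation meets every component, so $\chi_N$ is a finite sum with one term $\pi_we^\mu$ for each component $\cB(\mu)$. The displayed expression defines a linear functional $M_\lambda$ on $\bbZ[P]$. For every $\chi$ the element $e^\rho(\pi_i\chi-\chi)$ is $s_i$-invariant, so $M_\lambda\circ\pi_i=M_\lambda$. Thus $M_\lambda(\pi_we^\mu)=M_\lambda(e^\mu)=\delta_{\lambda\mu}$ for dominant $\mu$. The last claim follows from $\pi_{w_\circ}\pi_w=\pi_{w_\circ}$.
\end{proof}

\begin{Example}
In type $G_2$, take $\alpha_1=2\varpi_1-\varpi_2$ and $\alpha_2=-3\varpi_1+2\varpi_2$, and write $[a,b]$ for $e^{a\varpi_1+b\varpi_2}$. For $\bR=\{(2,0),(2,2)\}$ and $J=\up(\bR)$,
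\begin{align*}
 \ch\cM(\bR,J)&=e^{\varpi_2}\,\pi_2\pi_1\pi_2\pi_1(e^{\varpi_2})\\
 &=[0,2]+[3,0]+[2,0]+[0,1]+[1,1]+[-3,3]+[-1,2]+[3,-1].
\end{align*}
In Corollary \ref{cor:decomposition} the last two terms contribute nothing, and $[-3,3]$ cancels $[1,1]$. Hence
\[
 \cM(\bR)\cong\cB(2\varpi_2)\oplus\cB(3\varpi_1)\oplus\cB(2\varpi_1)\oplus\cB(\varpi_2).
\]
This has $195$ elements, one fewer than $\cB(\varpi_2)^{\otimes2}$.
\end{Example}

\section{The product monomial crystal without acyclicity}

We now show that the hypothesis of Theorems \ref{thm:subcrystal} and \ref{thm:main} cannot be weakened.

\begin{Theorem}\label{thm:converse}
If $c$ is not acyclic, there is a multiset $\bR$, supported on two points, such that $\cM(\bR)$ is not a subcrystal of $\cM_c$. This remains true if $\cM(x)^n$ is replaced by the component of $y_x^n$ in the definition of $\cM(\bR)$.
\end{Theorem}
\begin{proof}
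Take a shortest closed walk $\gamma$ with $c(\gamma)=-d\le0$. Its length is at least three. A repeated vertex would split it into two shorter closed walks with total sum $-d$, and a chord into two with total sum $1-d$. In either case one of them would have sum at most zero. So $\gamma$ is an induced cycle, whose vertices we name $0,1,\dots,r$ in order, with $r\ge2$. After shifting columns we may assume that $c_{s,s+1}=0$ for $s<r$ and $c_{r0}=-d$. The arrows between these columns are then
\begin{align*}
 (s,k)&\to(s+1,k),&(s+1,k)&\to(s,k-1)\qquad(0\le s<r),\\
 (r,k)&\to(0,k+d),&(0,k)&\to(r,k-1-d).
\end{align*}

Let $N=|a_{r0}|$ and $\bR=\{(0,1),(r,1)^N\}$. Consider
\[
 g=f_{r-1}\cdots f_0\,y_{0,1}=y_{0,1}\prod_{s<r}z_{s,0}^{-1},\qquad
 h=(f_ry_{r,1})^N=f_r^N(y_{r,1}^N).
\]
Then $gh\in\cM(\bR)$, and its part in column $r$ is $y_{r,1}^{|a_{r,r-1}|}\,y_{r,0}^{-N}\,y_{r,-d}^{N}$. So $f_r$ lowers $gh$ at $(r,0)$, giving
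\[
 f_r(gh)=y_\bR z_\bS^{-1},\qquad \bS=\{(0,0),\dots,(r-1,0),(r,0)^{N+1}\}.
\]
Suppose that this monomial lies in $\cM(\bR)$. By Theorem \ref{thm:kashiwara} it is a product of factors obtained by applying operators $f_i$ to $y_{0,1}$ and to monomials $y_{r,1}^{n}$, where the powers $n$ add up to $N$. Let $\bS'$ be the multiset of all points at which these operators lower. Then $z_{\bS'}=z_\bS$. Comparing weights, $\bS'$ and $\bS$ have the same number of points in each column.

\emph{Step 1: $\bS'=\bS$.}
This needs proof, as the $z_x$ may now be dependent. Put $D_s=\sum_k(\bS'[s,k]-\bS[s,k])t^k$. By \eqref{eq:exponent},
\[
 (1+t)D_s=\sum_{j\sim s}|a_{sj}|\,t^{c_{sj}}D_j\qquad(0\le s\le r),
\]
where only vertices $j$ of $\gamma$ contribute. The determinant of this system is
\[
 F(t)-\Pi_+t^{-d}-\Pi_-t^{r+1+d}.
\]
Here $\Pi_\pm$ are the products of the $|a_{ij}|$ around $\gamma$ in its two directions. The polynomial $F$ collects the terms coming from matchings in the cycle; it is monic of degree $r+1$, with constant term $1$. So the determinant is nonzero, and $\bS'=\bS$, unless $d=0$ and $\Pi_+=\Pi_-=1$.

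In that case $N=1$, and the system reads $D_{s+1}-D_s=t(D_s-D_{s-1})$ with indices modulo $r+1$. Hence all $D_s$ are equal, which means that
\[
 \bS'=\{(0,k),\dots,(r,k)\}+\{(r,0)\}
\]
for some $k$. Suppose $k\ne0$. Then $(0,0)\notin\bS'$, so no operator is applied to $y_{0,1}$, and all of $\bS'$ comes from the factor generated by $y_{r,1}$. We follow this factor in columns $0,\dots,r$. The first lowering is at $(r,0)$, and gives $y_{r,0}^{-1}y_{0,1}y_{r-1,0}$. The second must be at $(r-1,-1)$, so $k=-1$, and it gives $y_{0,1}y_{r-1,-1}^{-1}y_{r-2,-1}$. There is now no positive exponent at height $0$, so no further lowering at height $-1$ is possible. This contradiction proves $k=0$.

\emph{Step 2: $f_r$ is used at most $N$ times.}
By Step 1, every lowering takes place at height $0$. Observe that if column $i$ has no negative exponent, and has a positive exponent at some height $\le0$, then $f_i$ lowers at a negative height.

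In the factor generated by $y_{0,1}$, the first operator (if any) is $f_0$, which creates a positive exponent at $(r,-d)$. Applying the observation to a first use of $f_r$, we see that $f_r$ is never used in this factor.

In a factor generated by $y_{r,1}^n$, the first operator (if any) is $f_r$, which creates a positive exponent at $(r-1,0)$. In the same way, $f_{r-1}$ is never used in this factor. The arrows from $(r,1)$ to the columns of $\gamma$ end at $(r-1,0)$ and $(0,1+d)$, so by \eqref{eq:exponent} the exponent at $(r,1)$ never increases. Each use of $f_r$ requires this exponent to be positive and reduces it by one. Hence $f_r$ is used at most $n$ times in this factor.

Summing over the factors gives $\bS'[r,0]\le N$, whereas $\bS[r,0]=N+1$. So $f_r(gh)\notin\cM(\bR)$.
\end{proof}

\begin{Remark}
For such $c$, Corollary \ref{cor:N} provides a substitute. If each $\cM(x)$ is enlarged to the possibly disconnected crystal $\cN(\{x\})$, then all products are again subcrystals.
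\end{Remark}

\section{The product monomial crystal and polyhedral realisations}

We return to acyclic $c$. We first describe the labels of $\cM(\bR)$ by inequalities, and then specialise to the polyhedral realisations of $\cB(\lambda)$ and $\cB(\infty)$.

\subsection{Inequalities}
Let $z^\vee_x$ and $\cM^\vee(x)$ be defined using the transposed Cartan matrix and the same $c$. The quiver on $L$ is unchanged, and \eqref{eq:mesh} gives $z_u[x^+]=z_x^\vee[u]$ for all $x,u$.

Fix $\bR$. Let $\bS\colon L\to\bbZ$ be finitely supported, and put $p=y_\bR z_\bS^{-1}$. For $w\in L$ and $q\in\cM^\vee(w)$ with label $\bU$, define
\begin{equation}\label{eq:ell}
 \ell_q(\bS)=\bS[w]+\sum_x\bU[x]\,p[x^+]=\sum_xq[x]\,\bS[x]+\sum_x\bU[x]\,\bR[x^+].
\end{equation}
The two expressions agree by the identity just noted. These functions are modelled on those of \cite[Section 6]{KTWWY}. The idea of matching a move on a point with a move on an inequality comes from \cite{NZ}.

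\begin{Theorem}\label{thm:inequalities}
The monomial $y_\bR z_\bS^{-1}$ lies in $\cM(\bR)$ if and only if $\ell_q(\bS)\ge0$ for all $w\in L$ and all $q\in\cM^\vee(w)$.
\end{Theorem}
\begin{proof}
Let $X$ be the set of monomials $p=y_\bR z_\bS^{-1}$ satisfying the inequalities. It contains $y_\bR$. We show that it is stable, using the stability of $\cM^\vee(w)$.

Let $p\in X$ with $p[x]<0$. Raising at $x$ changes $\ell_q$ by $-q[x]$, so we need only consider $n=q[x]>0$. Let $q'\in\cM^\vee(w)$ be obtained from $q$ by $n$ legal lowerings at $x^-$. Then
\[
 0\le\ell_{q'}(\bS)=\ell_q(\bS)+n\,p[x]\le\ell_q(\bS)-n,
\]
as required. Next let $p\in X$ with $p[x^+]>0$. Lowering at $x$ changes $\ell_q$ by $q[x]$, so we need only consider $n=-q[x]>0$. Let $q'$ be obtained from $q$ by $n$ legal raisings at $x$. Then
\[
 0\le\ell_{q'}(\bS)=\ell_q(\bS)-n\,p[x^+]\le\ell_q(\bS)-n.
\]
Thus $X$ is stable, and contains $\cN(\bR)=\cM(\bR)$.

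Conversely let $p\in X$. Taking $q=y_w$ shows that $\bS\ge0$, and we use induction on $\sum_x\bS[x]$. If $p$ has no negative exponent, list $\bS$ with larger points first; Lemma \ref{lem:sweep} gives $p\in\cN(\bR)$. Otherwise choose $x$ with $p[x]<0\le p[x^+]$. Then $pz_x\in X$ by stability, so $pz_x\in\cN(\bR)$ by induction, and the lowering from $pz_x$ to $p$ is legal.
\end{proof}

A lattice polytope $\Delta$ is \emph{normal} if, for all $n\ge1$, every lattice point of $n\Delta$ is a sum of $n$ lattice points of $\Delta$.

\begin{Corollary}\label{cor:polytope}
The labels of $\cM(\bR,J)$ are exactly the lattice points of a normal lattice polytope $\Delta(\bR,J)$. The multiplicity of $\cB(\lambda)$ in $\cM(\bR)$ is the number of these points which satisfy the further affine-linear conditions $\wt p=\lambda$ and $\varepsilon_i^k(p)\le0$ for all $i,k$.
\end{Corollary}
\begin{proof}
Let $\Delta(\bR,J)$ be the convex hull of the labels. Its lattice points are supported in $J$ and satisfy the inequalities of Theorem \ref{thm:inequalities}, so they are labels. By \eqref{eq:truncproduct}, the labels of $\cM(n\bR,J)$ are the $n$-fold sums of labels of $\cM(\bR,J)$. Hence $\Delta(n\bR,J)=n\Delta(\bR,J)$, and normality follows. The further conditions select the primitive elements of weight $\lambda$.
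\end{proof}

\subsection{Adapted sequences}
We recall the constructions of \cite{NZ,Nak99}. Let $\iota=(i_1,i_2,\dots)$ be a sequence in $I$ with $i_l\ne i_{l+1}$, in which every index occurs infinitely often. Write $l'$ for the position of the next occurrence of $i_l$ after $l$. For a finitely supported integer sequence $S=(S_l)_{l\ge1}$, put
\[
 \sigma_l(S)=S_l+\sum_{j>l}a_{i_li_j}S_j,\qquad \beta_l=\sigma_l-\sigma_{l'}.
\]
Let $f_i$ add $1$ to $S_l$, where $l$ is the smallest position maximising $\sigma_l(S)$ among those with $i_l=i$. The set $\Sigma_\iota$ generated from $0$ by these operators realises $\cB(\infty)$. If $f_i$ is allowed only when this maximum exceeds $-\pair{\alpha_i^\vee,\lambda-\sum_jS_j\alpha_{i_j}}$, one obtains a subset $\Sigma_\iota(\lambda)$ realising $\cB(\lambda)$. Clearly $\Sigma_\iota=\bigcup_{\lambda\in P^+}\Sigma_\iota(\lambda)$.

Let $\Xi_\iota$ be the smallest set of linear forms $\phi=\sum_l\phi_lS_l$ which contains the coordinate forms and is closed under the operations
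\begin{equation}\label{eq:NZmoves}
 \phi\mapsto\phi-\phi_l\beta_l\quad(\text{if }\phi_l>0),\qquad
 \phi\mapsto\phi-\phi_{l'}\beta_l\quad(\text{if }\phi_{l'}<0).
\end{equation}
The \emph{positivity condition} asks that $\phi_l\ge0$ whenever $\phi\in\Xi_\iota$ and $l$ is the first occurrence of $i_l$. By \cite[Theorem 3.1]{NZ}, it implies that $\Sigma_\iota$ is the set of $S$ on which all forms in $\Xi_\iota$ are non-negative.

Following \cite{KN}, call $\iota$ \emph{adapted} if the occurrences of $i$ and $j$ alternate whenever $i\sim j$. In that case, order $I$ by first occurrence and take $c$ as in Example \ref{ex:acyclic}(2). Identify the position $l$ of the $m$-th occurrence of $i$ with the point $\xi_l=(i,-m)$. Sequences $S$ then become functions on the set $L_-$ of points of negative height.

\begin{Theorem}\label{thm:NZ}
Let $\fg$ be any symmetrisable Kac--Moody algebra and let $\iota$ be adapted.
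\begin{enumerate}
\item The sequence $\iota$ satisfies the positivity condition.
\item A sequence $S$ lies in $\Sigma_\iota$ if and only if $\sum_lq[\xi_l]S_l\ge0$ for all $w\in L_-$ and $q\in\cM^\vee(w)$.
\item We have $\Sigma_\iota(\lambda+\mu)=\Sigma_\iota(\lambda)+\Sigma_\iota(\mu)$ for all $\lambda,\mu\in P^+$. In finite type, $\Sigma_\iota(\lambda)$ is the set of lattice points of a normal lattice polytope.
\end{enumerate}
\end{Theorem}

Part (2) is the conjecture of Kanakubo \cite{Kan}, written in our conventions.

\begin{proof}
Let $\bR_\lambda$ consist of the points $(i,0)$ with multiplicities $\pair{\alpha_i^\vee,\lambda}$. Arrows do not increase height. So by Lemma \ref{lem:support}, all labels of $\cM(\bR_\lambda)$ are supported in $L_-$, and $y_{\bR_\lambda}$ is its only primitive element.

Since $\iota$ is adapted, the arrows from $\xi_l$ end exactly at the $\xi_j$ with $l<j<l'$ and $i_j\sim i_l$. Also $\xi_{l'}=\xi_l^-$. For $p=y_{\bR_\lambda}z_S^{-1}$, formula \eqref{eq:exponent} therefore gives
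\begin{equation}\label{eq:beta}
 -p[\xi_l]=\beta_l(S)=\sum_jz^\vee_{\xi_{l'}}[\xi_j]\,S_j.
\end{equation}
Summing down a column gives $\varepsilon_i^k(p)=\sigma_l(S)$ when $\xi_l=(i,k)$, while $\varepsilon_i^k(p)=-\pair{\alpha_i^\vee,\wt p}$ for $k\ge0$. By \eqref{eq:phieps} the two definitions of $f_i$ agree. Thus $\Sigma_\iota(\lambda)$ is the set of labels of $\cM(\bR_\lambda)$. Part (3) follows from $\bR_{\lambda+\mu}=\bR_\lambda+\bR_\mu$ and Corollary \ref{cor:polytope}, because in finite type $\cM(\bR_\lambda)$ is finite and so equals one of its truncations.

Now let $w\in L_-$ and $q\in\cM^\vee(w)$. By Lemma \ref{lem:support}, the label of $q$ is supported at heights $\le-2$. Hence the exponents of $q$ are supported in $L_-$, and are non-negative at height $-1$. Let $\Xi$ be the set of all the forms $\sum_lq[\xi_l]S_l$ arising in this way. It contains the coordinate forms. By \eqref{eq:beta}, the operations \eqref{eq:NZmoves} are sequences of legal lowerings and legal raisings at $\xi_{l'}$. As each $\cM^\vee(w)$ is stable, $\Xi_\iota\subseteq\Xi$. First occurrences correspond to height $-1$, so (1) holds.

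By (1) and \cite[Theorem 3.1]{NZ}, any $S$ on which $\Xi$ is non-negative lies in $\Sigma_\iota$. Conversely, for $\bR=\bR_\lambda$ and $w\in L_-$ the last sum in \eqref{eq:ell} vanishes. So Theorem \ref{thm:inequalities} shows that $\Xi$ is non-negative on every $\Sigma_\iota(\lambda)$, and hence on $\Sigma_\iota$. This proves (2).
\end{proof}

\end{document}
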